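\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}\def\N{{\mathbb N}}\def\S{{\mathbb S}}
\def\CA{{\mathcal A}}\def\CE{{\mathcal E}}\def\CK{{\mathcal K}}
\def\CL{{\mathcal L}}\def\CO{{\mathcal O}}\def\CR{{\mathcal R}}
\def\CU{{\mathcal U}}\def\tO{\widetilde{\mathcal O}}
\def\bl{{\boldsymbol\lambda}}\def\bg{{\mathbf g}}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title[Scattering amplitude near the maximum of the potential]{Semiclassical scattering amplitude near the maximum of the potential: arbitrary directions and uniformity in the energy}
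\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scattering amplitude, critical energy, time delay, hyperbolic fixed point}

\begin{document}

\begin{abstract}
We write the scattering amplitude near the top of a potential barrier as an oscillatory integral over the classical time delay. The formula holds for all pairs of distinct directions, uniformly in a fixed interval of energies. For transversal trapped trajectories its asymptotics are governed by one dynamical invariant, the order. The order is finite for analytic potentials and regular directions. In that case the two assumptions of Alexandrova, Bony and Ramond on the asymptotic directions at the maximum can be dropped. For smooth potentials the order can be infinite, and it is not determined by the germs of the potential and of the trajectories at the maximum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

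Consider on $\R^n$, $n\geq2$, the operator
\begin{equation}
P=-\frac{h^2}{2}\Delta+V(x),
\end{equation}
where $V$ is a smooth short range potential with a unique, non-degenerate, global maximum $E_0>0$. Write the scattering matrix at energy $E$ as $1-2i\pi\mathcal T(E,h)$. For an incoming direction $\omega$ and an outgoing direction $\theta\neq\omega$, the scattering amplitude is obtained from the kernel of $\mathcal T$ by
\[
\CA(\omega,\theta,E,h)=-2\pi(2E)^{-\frac{n-1}4}(2\pi h)^{\frac{n-1}2}e^{-i\frac{(n-3)\pi}4}\,\mathcal T(\omega,\theta,E,h).
\]
Our subject is its behaviour as $h\to0$, for $E$ near $E_0$.

At a non-trapping energy, and for regular directions, D. Robert and H. Tamura \cite{RT} have proved that
\begin{equation}\label{rt}
\CA\sim\sum_\gamma\widehat\sigma(\gamma)^{-1/2}e^{iS(\gamma)/h}e^{-i\nu(\gamma)\pi/2}\Big(1+\sum_{j\geq1}a_{\gamma,j}h^j\Big).
\end{equation}
The sum runs over the classical trajectories from $\omega$ to $\theta$, and $\widehat\sigma$, $S$, $\nu$ are their angular density, action and Maslov index. L. Michel \cite{Mi} has extended this to some trapping energies, under an escape assumption on the trajectories with direction $\omega$. I. Alexandrova \cite{Al} has shown that, near non-trapped trajectories and without regularity, $\CA$ is the kernel of a Fourier integral operator.

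At the energy $E_0$, there are for every $\omega$ trajectories $\gamma_k^-$ which end at the maximum, and for every $\theta$ trajectories $\gamma^+_\ell$ which start from it. Their contribution has been computed by I. Alexandrova, J.-F. Bony and T. Ramond \cite[Theorem 2.6]{ABR1}. Besides the regularity and transversality assumptions (A4) and (A5) recalled below, their theorem has three restrictions.
\begin{itemize}
\item The energy satisfies $E-E_0=\CO(h)$.
\item Assumption (A6): each $\gamma^-_k$ reaches the maximum at the slowest possible rate $e^{-\lambda_1t}$.
\item Assumption (A7): for each pair $(\gamma_k^-,\gamma_\ell^+)$, at least one in a finite list of explicit coefficients is not zero.
\end{itemize}
They ask whether, when (A7) fails, the amplitude can still be expressed through the asymptotic directions of $\gamma^\pm$ at the maximum and the derivatives of $V$. In \cite{ABR2} they have described the scattering matrix as a Fourier integral operator, without (A4) and (A5). There again $E-E_0=\CO(h)$, and the slowest components of $\gamma^-$ and $\gamma^+$ must be non-orthogonal. These restrictions come from the solution of the microlocal Cauchy problem at the fixed point by J.-F. Bony, S. Fujii\'e, T. Ramond and M. Zerzeri \cite{BFRZ1}; see \cite{BFRZ2,BFRZ3} for its applications to resonances. To our knowledge, asymptotics uniform in a fixed interval of energies were available only in dimension one \cite{Ra,FR}.

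Here we prove a representation formula which needs none of (A4)--(A7), and which is uniform for $|E-E_0|\leq\delta$ (Theorem \ref{t1}). Under (A5), the contribution of a pair $(\gamma^-_k,\gamma^+_\ell)$ is
\begin{equation}\label{intro}
\frac1{\sqrt{2\pi h}}\int^{+\infty}e^{i(\Phi(t)+t(E-E_0))/h}e^{-\Sigma_0t}a(t,h)\,dt,\qquad\Sigma_0=\frac12\sum_{j=1}^n\lambda_j,
\end{equation}
where the $\lambda_j$ are the exponents of the fixed point. The phase has a simple meaning: $E_0-\Phi'(t)$ is the energy of the trajectory from $\omega$ to $\theta$ which follows $\gamma_k^-\cup\gamma_\ell^+$ and has time delay $t$. Either $\Phi(t)-\Phi(\infty)\sim c\,t^me^{-\mu t}$ with $c\neq0$, or this difference decays faster than any exponential, and then we put $\mu=\infty$. We obtain the following.
\begin{itemize}
\item If $\mu<\infty$, we compute \eqref{intro} for all $|E-E_0|\leq\delta$ (Theorem \ref{t3}). For $E-E_0=\CO(h)$ there is a complete expansion, and the size is $h^{\Sigma_0/\mu-1/2}|\ln h|^{-m\Sigma_0/\mu}$. As $E$ leaves this window, \eqref{intro} becomes a term of \eqref{rt} on one side of $E_0$ and disappears on the other.
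\item If $V$ is analytic, (A4) implies $\mu<\infty$ (Theorem \ref{t4}). So all three restrictions can be removed for analytic potentials.
\item For smooth potentials, $\mu=\infty$ does occur under (A1)--(A6). The amplitude can then be almost of size $h^{-1/2}$, with no trajectory at all from $\omega$ to $\theta$. Moreover, the question above has a negative answer: local data do not even determine the power of $h$ (Theorem \ref{t5}).
\end{itemize}
When (A5) fails, our formula contains finitely many additional integrations, as at a caustic in the non-trapping case. We do not evaluate them.

The idea of the proof is to replace the stationary solutions by their Fourier transforms in the energy. These are wave packets, and near the maximum we propagate them with a Van Vleck kernel which remains valid for all times. No condition on their direction of approach is then needed. Several ingredients are borrowed. Expandible functions are due to B. Helffer and J. Sj\"ostrand \cite{HS}, and time integrals of such functions are used in \cite{HS,BFRZ1,ABR1}. The role of sojourn times in the scattering matrix goes back to V. Guillemin \cite{Gu}. The boundary value problem near a saddle is that of L. Shilnikov \cite{Sh}; see \cite{BN} for a Hamiltonian version with generating functions. The proof of Theorem \ref{t4} adapts Yu. Ilyashenko's quasi-analyticity argument for planar saddles \cite{Il}.

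The results are stated in Section \ref{s2}. Section \ref{s3} introduces the wave packets and Section \ref{s4} the kernel. They are combined in Section \ref{s5}. The time integral is computed in Section \ref{s6}, and Section \ref{s7} treats analytic potentials. Two lemmas on expandible functions, and the examples, are left to the appendices.

\section{Assumptions and main results}\label{s2}

Let $p=\xi^2/2+V(x)$. We number the assumptions as in \cite{ABR1}, and the first three are in force throughout.
\begin{itemize}
\item[\textbf{(A1)}] $V\in C^\infty(\R^n;\R)$ and $\partial^\alpha V=\CO(\<x\>^{-\rho-|\alpha|})$ for some $\rho>1$ and all $\alpha$.
\item[\textbf{(A2)}] $V(x)=E_0-\frac12\sum_j\lambda_j^2x_j^2+\CO(x^3)$ near $0$, with $E_0>0$ and $0<\lambda_1\leq\dots\leq\lambda_n$.
\item[\textbf{(A3)}] The point $(0,0)$ is the only bounded trajectory of $H_p$ in $p^{-1}(E_0)$.
\end{itemize}
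We set $\bl=\diag(\lambda_j)$, $\Sigma_0=\frac12\sum\lambda_j$ and $\Sigma(E)=\Sigma_0-i(E-E_0)/h$. The linear combinations of the $\lambda_j$ over $\N$ are denoted $0=\mu_0<\mu_1<\cdots$. The incoming and outgoing manifolds $\Lambda_-$ and $\Lambda_+$ of $(0,0)$ are given near that point by $\xi=-\nabla\varphi(x)$ and $\xi=\nabla\varphi(x)$, where $\varphi=\frac12\bl x\cdot x+\CO(x^3)$. By (A3), a trajectory of energy $E_0$ which is not in $\Lambda_\mp$ escapes to infinity as time tends to $\pm\infty$.

For $\alpha\in\S^{n-1}$, $z\in\alpha^\perp$ and $E>0$, let $\gamma_\pm(s,z,\alpha,E)=(x_\pm,\xi_\pm)$ be the trajectory with
\[
x_\pm(s)-\sqrt{2E}\,\alpha s-z\to0,\qquad\xi_\pm(s)\to\sqrt{2E}\,\alpha\qquad\text{as }s\to\pm\infty .
\]
For fixed $E$, these points form a Lagrangian manifold $\Lambda^\pm_{\alpha,E}$, and we write $\Lambda^\pm_\alpha=\Lambda^\pm_{\alpha,E_0}$. Fixing instead $s=0$, and letting $(z,E)$ vary, gives another Lagrangian manifold $\Gamma^\pm_\alpha$.

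An \emph{$(\omega,\theta)$-trajectory} with parameters $(z,z',E)$ and \emph{delay} $t$ is a curve
\[
\gamma(s)=\gamma_-(s,z,\omega,E)=\gamma_+(s-t,z',\theta,E).
\]
Thus it corresponds to a point of $\exp(tH_p)\Gamma^-_\omega\cap\Gamma_\theta^+$. Its action and angular density are
\[
S(\gamma)=\int_\R(|\xi(s)|^2-2E)\,ds+2Et,\qquad\widehat\sigma(\gamma)=|\det(\theta_\infty,\partial_z\theta_\infty)|,
\]
where $\theta_\infty(z,E)\in\S^{n-1}$ is the final direction of $\gamma_-(\cdot,z,\omega,E)$. It is \emph{regular} if $\widehat\sigma(\gamma)\neq0$.

The \emph{excess} of a trajectory in $\Lambda_\omega^-\cap\Lambda_-$ is $\dim(T\Lambda^-_\omega\cap T\Lambda_-)-1$, and likewise for $\Lambda^+_\theta\cap\Lambda_+$.

\begin{definition}\sl
Let $u(t,y)$ be smooth for large $t$. We write $u=\tO(e^{-Mt})$ if, for every $\epsilon>0$, all the derivatives of $u$ are $\CO(e^{-(M-\epsilon)t})$, locally uniformly in $y$. We write $u\in\CE_M$ if
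\[
u=\sum_{\mu_j<M}u_j(t,y)e^{-\mu_jt}+\tO(e^{-Mt}),
\]
with smooth $u_j$ which are polynomials in $t$. We call $u$ expandible if it belongs to every $\CE_M$. If $u_0$ does not depend on $t$, we denote it by $u(\infty,y)$. An expandible symbol is a function $a(t,y,h)$ such that $h^{-J}(a-\sum_{j<J}a_jh^j)=\tO(1)$ uniformly in $h$, for all $J$, with expandible $a_j$.
\end{definition}

Fix $\chi\in C^\infty(\R;[0,1])$ equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,+\infty[$. We put $\chi_T=\chi(\cdot-T)$ and
\[
c_h=e^{-i(n-1)\pi/4}(2\pi h)^{-(n+1)/2}.
\]

\begin{theorem}\label{t1}\sl
Assume (A1)--(A3), and let $\omega_0\neq\theta_0$. There exist $\delta>0$, a neighborhood $\Omega$ of $(\omega_0,\theta_0)$, and finitely many trajectories $\gamma^-_k\subset\Lambda^-_{\omega_0}\cap\Lambda_-$, $\gamma_\ell^+\subset\Lambda^+_{\theta_0}\cap\Lambda_+$, such that for every large $T$
\begin{equation}\label{dec}
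\CA(\omega,\theta,E,h)=\CA^{\rm reg}+\sum_{k,\ell}\CA^{\rm sing}_{k,\ell}+\CO(h^\infty),
\end{equation}
uniformly for $(\omega,\theta)\in\Omega$ and $|E-E_0|\leq\delta$, with
\begin{align}
\CA^{\rm reg}&=c_h\int_{-T}^{T+1}(1-\chi_T(t))\,\<e^{-it(P-E)/h}u_-,u_+\>\,dt,\label{reg}\\
\CA^{\rm sing}_{k,\ell}&=(2\pi h)^{-\frac{1+d}2}\int_\R\int_{\R^d}e^{i(\Phi_{k,\ell}(t,\tau)+t(E-E_0))/h}e^{-\Sigma_0t}a_{k,\ell}(t,\tau,h)\chi_T(t)\,d\tau\,dt.\label{sing}
\end{align}
Here $u_-$ and $u_+$ are Lagrangian states on compact parts of $\Gamma^-_\omega$ and $\Gamma^+_\theta$, and $d$ is the sum of the excesses of $\gamma_k^-$ and $\gamma_\ell^+$. The phase $\Phi_{k,\ell}$ is real, expandible, and has a limit as $t\to+\infty$. The amplitude $a_{k,\ell}$ is an expandible symbol, compactly supported in $\tau$. Both are expandible with $(\omega,\theta)$ as a parameter. None of $u_\pm$, $\Phi_{k,\ell}$, $a_{k,\ell}$ depends on $E$ or $T$.
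\end{theorem}

From now on in this section, $(\omega,\theta)=(\omega_0,\theta_0)$. We shall use the assumptions
\begin{itemize}
\item[\textbf{(A4)}] Every $(\omega,\theta)$-trajectory of energy $E_0$ is regular.
\item[\textbf{(A5)}] Every trajectory in $\Lambda^-_\omega\cap\Lambda_-$ or in $\Lambda^+_\theta\cap\Lambda_+$ has excess $0$.
\end{itemize}
Under (A5), these two intersections consist of finitely many curves $\gamma_k^-=\gamma_-(\cdot,z_k^-,\omega,E_0)$ and $\gamma^+_\ell=\gamma_+(\cdot,z^+_\ell,\theta,E_0)$. Consider one pair $\gamma^\pm=(x^\pm,\xi^\pm)$ and drop the indices. There are $\lambda^\pm\in\{\lambda_1,\dots,\lambda_n\}$ and $g^\pm\neq0$ with $x^\pm(s)\sim g^\pm e^{\pm\lambda^\pm s}$ as $s\to\mp\infty$ (see \cite[Section 2]{ABR1}). Assumption (A6) says that $\lambda^-=\lambda_1$, and we do not make it. Let $\nu^\pm$ be the Maslov indices of $\gamma^\pm$, that is their numbers of focal points, and
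\[
S^\pm=\int_\R\big(|\xi^\pm|^2-2E_01_{\pm s>0}\big)ds,\qquad D^\pm=\lim_{s\to\mp\infty}\Big|\det\frac{\partial x_\pm}{\partial(s,z)}\Big|\,e^{-2(\Sigma_0-\lambda^\pm)|s|}\in\,]0,+\infty[ .
\]
Finally let $\lambda_*=\min(\lambda^-,\lambda^+)$. Since $\dot x^\pm=\pm\bl x^\pm+\CO(e^{-2\lambda_*|s|})$ near the maximum, the limits $\bg_j^\pm=\lim_{s\to\mp\infty}e^{\lambda_j|s|}x_j^\pm(s)\in\R$ exist when $\lambda_j<2\lambda_*$.

\begin{theorem}\label{t2}\sl
Assume (A1)--(A3) and (A5). Then Theorem \ref{t1} holds with one term for each pair $(\gamma_k^-,\gamma_\ell^+)$, and $d=0$. For large $t$, there is exactly one $(\omega,\theta)$-trajectory $\gamma^t_{k,\ell}$ with delay $t$ and parameters near $(z^-_k,z^+_\ell,E_0)$. Every $(\omega,\theta)$-trajectory with $|E-E_0|\leq\delta$ and large delay is one of these. If $E_{k,\ell}(t)$ is the energy of $\gamma^t_{k,\ell}$, then
\begin{align}
\Phi_{k,\ell}(t)&=S^-+S^++\int_t^{+\infty}(E_{k,\ell}(s)-E_0)\,ds\label{phase}\\
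&=S^-+S^+-2\sum_{\lambda_j<2\lambda_*}\lambda_j\bg_j^-\bg_j^+e^{-\lambda_jt}+\tO(e^{-2\lambda_*t}).\label{first}
\end{align}
The principal part of $a_{k,\ell}$ has constant argument, and tends as $t\to+\infty$ to
\begin{equation}\label{ainf}
a_\infty=2e^{-i\pi/4}e^{-i(\nu^-+\nu^+)\pi/2}(2E_0)^{\frac{n-1}4}\,\frac{(\lambda^-\lambda^+)^{3/2}\,|g^-|\,|g^+|}{\big(D^-D^+\prod_j2\lambda_j\big)^{1/2}} .
\end{equation}
\end{theorem}

\begin{definition}\sl
If $\Phi_{k,\ell}(t)-S^--S^+\sim c\,t^me^{-\mu t}$ with $c\neq0$ and $m\in\N$, the \emph{order} of the pair $(\gamma^-_k,\gamma_\ell^+)$ is $\mu$. Otherwise this difference is $\tO(e^{-Mt})$ for all $M$, and the order is $\mu=\infty$.
\end{definition}

Our main result on the asymptotics is the following.

\begin{theorem}\label{t3}\sl
Assume (A1)--(A3) and (A5). Fix $T$ large enough, and then $\delta$ small enough. Consider a pair $(\gamma_k^-,\gamma_\ell^+)$ of order $\mu$.

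\smallskip\noindent
\textbf{(i)} Let $\mu<\infty$, and let $t_h$ be the large solution of $|c|t^me^{-\mu t}=h$. For each $C>0$, uniformly for $|E-E_0|\leq Ch$,
\begin{equation}\label{asy}
\CA^{\rm sing}_{k,\ell}=e^{i(S^-+S^+)/h}\frac{a_\infty}{\mu\sqrt{2\pi h}}\,\Gamma\Big(\frac{\Sigma(E)}\mu\Big)e^{i\sgn(c)\pi\Sigma(E)/2\mu}\,e^{-\Sigma(E)t_h}\,\mathcal B,
\end{equation}
where
\[
\mathcal B\sim1+\sum_{j\geq1}\mathcal B_j(\ln h)\,h^{\widehat\mu_j/\mu}\quad\text{if }m=0,\qquad\quad\mathcal B\sim1+\sum_{j\geq1}\mathcal B_j\,t_h^{-j}\quad\text{if }m\geq1.
\]
The $\widehat\mu_j$ are the positive combinations over $\N$ of the $\mu_i$ and of the positive differences $\mu_i-\mu$. The $\mathcal B_j$ are smooth in $(E-E_0)/h$, and polynomial in $\ln h$ when $m=0$. In particular,
\[
\CA^{\rm sing}_{k,\ell}=e^{i(S^-+S^+)/h}\frac{a_\infty}{\mu\sqrt{2\pi}}\,\Gamma\Big(\frac{\Sigma(E)}\mu\Big)\Big(\frac{-ic}{\mu^m}\Big)^{-\Sigma(E)/\mu}\,\frac{h^{\Sigma(E)/\mu-1/2}}{|\ln h|^{m\Sigma(E)/\mu}}\,(1+o(1)).
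\]

\noindent
\textbf{(ii)} Let $\mu<\infty$, $\varepsilon=E-E_0$ and $h\leq|\varepsilon|\leq\delta$. Put $\mathcal N=|\varepsilon|^{\Sigma_0/\mu-1/2}\big|\ln|\varepsilon|\big|^{-m\Sigma_0/\mu}$. If $c\varepsilon<0$, then $\CA^{\rm sing}_{k,\ell}=\CO\big(\mathcal N(h/|\varepsilon|)^N\big)$ for all $N$. If $c\varepsilon>0$, exactly one of the trajectories $\gamma^t_{k,\ell}$, $t\geq T$, has energy $E$. This trajectory $\gamma$ is regular, $\widehat\sigma(\gamma)^{-1/2}\asymp\mathcal N$, and
\[
\CA^{\rm sing}_{k,\ell}=\widehat\sigma(\gamma)^{-1/2}e^{iS(\gamma)/h}e^{-i\nu(\gamma)\pi/2}\big(1+\CO(h/|\varepsilon|)\big).
\]
These estimates are uniform in $(\varepsilon,h)$.

\smallskip\noindent
\textbf{(iii)} In all cases $\CA^{\rm sing}_{k,\ell}=\CO(h^{-1/2})$. If $\mu=\infty$ and $E=E_0$, there is no $\epsilon>0$ such that $\CA^{\rm sing}_{k,\ell}=\CO(h^{-1/2+\epsilon})$.

\smallskip\noindent
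\textbf{(iv)} Suppose that (A4) holds and that all the orders are finite. Then there are finitely many $(\omega,\theta)$-trajectories of energy $E_0$. They continue smoothly to $|E-E_0|\leq\delta$, and $\CA^{\rm reg}$ is given, uniformly in $E$, by the sum \eqref{rt} over their continuations.
\end{theorem}

The cases (a), (b) and (c) of (A7) in \cite{ABR1} correspond to $\mu<2\lambda_1$, to $(\mu,m)=(2\lambda_1,2)$ and to $(\mu,m)=(2\lambda_1,1)$. In the last two, only the leading term was obtained there. Formula \eqref{first} extends case (a) to trajectories which violate (A6). We compute the numerical factor in \eqref{ainf} independently, and it differs from the one printed in the first version of \cite{ABR1}. As a check, taking formally $n=1$ and $g^-g^+<0$ in \eqref{asy} gives the familiar transmission probability $(1+e^{-2\pi(E-E_0)/\lambda_1h})^{-1}$.

It remains to know whether the order can be infinite. The answer depends on the regularity of $V$.

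\begin{theorem}\label{t4}\sl
Assume (A1)--(A3) and (A5). Suppose that $V$ is holomorphic and $\CO(\<\re x\>^{-\rho})$ in $\{|\im x|<\epsilon\<\re x\>\}$ for some $\epsilon>0$. If a pair has infinite order, then $E_{k,\ell}(t)=E_0$ for all large $t$, and (A4) fails. Hence, for such potentials, (A1)--(A5) imply that all the orders are finite, and Theorem \ref{t3} (i), (ii), (iv) gives the asymptotics of every term of \eqref{dec} for $|E-E_0|\leq\delta$.
\end{theorem}

\begin{theorem}\label{t5}\sl
Let $\omega\perp\theta$. There are radial potentials in $C_0^\infty(\R^n)$ satisfying (A1)--(A6), with a single pair $(\gamma^-,\gamma^+)$, of the following two kinds.

\smallskip\noindent
\textbf{(a)} For every $N$, there are $V_0,\dots,V_N$ which coincide outside $\{1<|x|<4\}$ and equal $E_0-|x|^2/2$ near $0$. They have the same $S^\pm$, $D^\pm$, $\nu^\pm$, and the same curves $\gamma^\pm(s)$ for large $|s|$. However, for $V_j$ we have $(\mu,m)=(2j+2,0)$, so that $|\CA^{\rm sing}|\asymp h^{\frac n{4j+4}-\frac12}$ at $E=E_0$.

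\smallskip\noindent
\textbf{(b)} There is one with $\mu=\infty$ and with no $(\omega,\theta)$-trajectory of energy $E_0$. For this potential,
\[
\limsup_{h\to0}\frac{\ln|\CA(\omega,\theta,E_0,h)|}{|\ln h|}=\frac12 .
\]
\end{theorem}

\section{Representation of the amplitude by wave packets}\label{s3}

A family $f$, polynomially bounded in $L^2$, is said to be \emph{microlocalized} in a compact set $Q$ if $f-\Op_h(q)f=\CO(h^\infty)$ in the Schwartz space whenever $q\in C_0^\infty$ equals $1$ near $Q$. For bounded times we use freely Egorov's theorem and Maslov's theory \cite{MF}. We write $\CR=(P-E-i0)^{-1}$. Throughout, $E$ belongs to a small interval $I$ around $E_0$, and $(\omega,\theta)$ to a small neighborhood $\Omega$ of $(\omega_0,\theta_0)$.

\subsection{The stationary formula}

By \cite[Theorem 2.1]{ABR1}, $\<x\>^{-1}\CR\<x\>^{-1}=\CO(h^{-1}|\ln h|)$ uniformly for $E\in I$. As a consequence \cite[Proposition 4.1]{ABR1}, for $\psi\in C_0^\infty(\R^n)$ and $R$ large, we have $\psi(P-E\mp i0)^{-1}\Op_h(q)=\CO(h^\infty)$ if $q\in C_0^\infty$ is supported in $\{|x|>R,\ \pm x\cdot\xi>|x||\xi|/2\}$.

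\begin{lemma}\label{esc}\sl
Let $f,g$ be microlocalized in compact sets $Q_f,Q_g\subset\{p>0\}$. Suppose that all points of $Q_f$ escape in the future, or that all points of $Q_g$ escape in the past. Then $\<\CR e^{-itP/h}f,g\>=\CO(h^\infty)$ for large $t$, locally uniformly in $t$. If in addition the forward flow of $Q_f$ does not meet $Q_g$, then $\<\CR f,g\>=\CO(h^\infty)$.
\end{lemma}

\begin{proof}
The first claim follows from the estimate just recalled and from Egorov's theorem, applied to $f$ or to $g$. For the second, use $\CR=\frac ih\int_0^te^{-is(P-E)/h}ds+\CR e^{-it(P-E)/h}$.
\end{proof}

We start from the formula of Robert and Tamura \cite[Section 2]{RT}, which is based on \cite{IK} and is established in our setting in \cite[Section 4]{ABR1}:
\begin{equation}\label{stat}
\CA=2i\pi c_h(2E)^{\frac{n-3}4}\big\<\CR[P,\chi_-]v_-,[P,\chi_+]v_+\big\>+\CO(h^\infty).
\end{equation}
It is uniform on $I\times\Omega$, because the resolvent bound is. The $\chi_\pm\in C_0^\infty$ equal $1$ for $|x|\leq R_\pm$ and $0$ for $|x|\geq R_\pm+1$, where the $R_\pm$ can be taken arbitrarily large. Put $\alpha_-=\omega$ and $\alpha_+=\theta$. The WKB states $v_\pm=a_\pm(x,E,h)e^{i\psi_\pm(x,E)/h}$ have the following properties for large $x$.
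\begin{itemize}
\item They vanish in a conic neighborhood of $\mp\alpha_\pm$.
\item On their support, $(x,\nabla\psi_\pm)\in\Lambda^\pm_{\alpha_\pm,E}$, and $\psi_\pm-\sqrt{2E}\,x\cdot\alpha_\pm$ tends to $0$ at infinity with its derivatives.
\item In a conic neighborhood of $\pm\alpha_\pm$, we have $(P-E)v_\pm=\CO(h^\infty)$ and $a_\pm\to1$ at infinity.
\end{itemize}
The eikonal equation gives $\nabla\psi_\pm\cdot\nabla\partial_E\psi_\pm=1$. Hence, along $\gamma_\pm(s,z,\alpha_\pm,E)$,
\begin{equation}\label{psi}
\psi_\pm=2Es+\int_{\pm\infty}^s(|\xi_\pm|^2-2E)\,ds',\qquad\partial_E\psi_\pm=s .
\end{equation}

Choose $Z$ so that trajectories with $E\in I$ and impact parameter $|z|\geq Z$ escape, and change direction by less than $|\omega_0-\theta_0|/2$. Then take $R_\pm\gg Z$. Let $\kappa(z,E)$ be real, smooth, and compactly supported in $\{|z|<Z+2\}\times I$. We define a Lagrangian solution $v_\pm^\kappa$ of $(P-E)v=\CO(h^\infty)$ on $\Lambda^\pm_{\alpha_\pm,E}$ as follows. We prescribe the value $(2E)^{(n-3)/8}\kappa\,v_\pm$ on a distant hyperplane $\pm x\cdot\alpha_\pm={\rm const}$, and we continue by Maslov's construction over a long bounded interval of $s$. Away from focal points, $v^\kappa_\pm$ is a WKB state. Its phase satisfies \eqref{psi}, and its principal amplitude is
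\begin{equation}\label{amp}
\kappa(z,E)\,(2E)^{\frac{n-1}8}e^{\pm i\nu\pi/2}D_\pm(s)^{-1/2},\qquad D_\pm(s)=\Big|\det\frac{\partial x_\pm}{\partial(s,z)}\Big|,
\end{equation}
where $\nu$ counts the focal points between $s$ and $\pm\infty$. In $[P,\chi_\pm]v_\pm^\kappa$ we always mean the branch on which $\pm s$ is large, the one that carries $v_\pm$.

Suppose that $\kappa_\pm(z,E)=1$ for $|z|\leq Z+1$, at the energy under consideration. Then
\begin{equation}\label{stat2}
\CA=2i\pi c_h\big\<\CR[P,\chi_-]v_-^{\kappa_-},[P,\chi_+]v_+^{\kappa_+}\big\>+\CO(h^\infty).
\end{equation}
Indeed, the parts removed from \eqref{stat} live on trajectories with $|z|\geq Z$. These escape and do not join $\omega$ to $\theta$, so Lemma \ref{esc} applies.

\subsection{Fourier transform in the energy}

By \eqref{psi}, for bounded $t$ the right hand side of
\begin{equation}\label{pack}
e^{-itP/h}u^\kappa_\pm=(2\pi h)^{-1/2}\int e^{-itE'/h}v^\kappa_\pm(\cdot,E')\,dE'+\CO(h^\infty)
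\end{equation}
is a Lagrangian state, microlocalized on $\{\gamma_\pm(t,z,\alpha_\pm,E');\ (z,E')\in\supp\kappa\}$. It solves the time-dependent Schr\"odinger equation modulo $\CO(h^\infty)$, since the truncation in $s$ takes place where the phase is not stationary in $E'$. We define $u^\kappa_\pm$ as its value at $t=0$, and \eqref{pack} follows.

Given any $\kappa_\pm$, put $u_\pm=u_\pm^{\kappa_\pm}$, $u_\pm(t)=e^{-it(P-E)/h}u_\pm$ and
\[
C(t)=\<u_-(t),u_+\>,\qquad G(t)=\frac hi\<\CR u_-(t),u_+\>.
\]
Notice that $G'=-C$.

\begin{lemma}\label{G}\sl
There is $t_0<0$ such that $C(t)=\CO(h^\infty)$ locally uniformly for $t\leq t_0$, and
\[
2i\pi\big\<\CR[P,\chi_-]v_-^{\kappa_-},[P,\chi_+]v_+^{\kappa_+}\big\>=G(t_0)+\CO(h^\infty).
\]
\end{lemma}

\begin{proof}
As $I$ is small and $R_\pm$ is large, there are times $t_1^-<t_2^-<0<t_1^+<t_2^+$ with the following properties. During $[t_1^-,t_2^-]$, the packet $u_-(t)$ passes from $\{\chi_-=0\}$ to $\{\chi_-=1\}$, and for $t\leq t_2^-$ it is microlocalized in $\{x\cdot\xi<0\}$. During $[t_1^+,t_2^+]$, the packet $u_+(t)$ passes from $\{\chi_+=1\}$ to $\{\chi_+=0\}$ and stays in $\{x\cdot\xi>0\}$. We invert the Fourier transform in \eqref{pack} over $\supp\nabla\chi_\pm$, where the other times are non-stationary. This gives
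\[
[P,\chi_\pm]v_\pm^{\kappa_\pm}=(2\pi h)^{-1/2}\int_{t_1^\pm}^{t_2^\pm}[P,\chi_\pm]u_\pm(t)\,dt+\CO(h^\infty).
\]
Now $[P,\chi_\pm]u_\pm(t)=(P-E+\frac hi\partial_t)\chi_\pm u_\pm(t)$. Therefore, modulo $\CO(h^\infty)$,
\[
[P,\chi_-]v_-^{\kappa_-}=\frac{-ih}{\sqrt{2\pi h}}u_-(t_2^-)+(P-E)r_-,\qquad[P,\chi_+]v_+^{\kappa_+}=\frac{ih}{\sqrt{2\pi h}}u_+(t_1^+)+(P-E)r_+,
\]
with $r_\pm\in C_0^\infty$ microlocalized in $\{\pm x\cdot\xi>0\}$. In each term of the scalar product which contains $r_-$ or $r_+$, the resolvent cancels, and the two factors are microlocalized in disjoint sets. The remaining term gives $G(t_0)$ with $t_0=t_2^--t_1^+$. The same disjointness proves the claim on $C$.
\end{proof}

\begin{lemma}\label{RT}\sl
Let $\zeta\in C_0^\infty(\R)$. Suppose that every $(\omega,\theta)$-trajectory of energy $E$ in the support of $\zeta(t)\kappa_-(z,E)\kappa_+(z',E)$ is regular, and that the three factors equal $1$ near it. Then $c_h\int\zeta C\,dt$ is given by the sum \eqref{rt} over these trajectories, locally uniformly in $E$.
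\end{lemma}

\begin{proof}
The critical points of this oscillatory integral are the $(\omega,\theta)$-trajectories of energy $E$. So we may assume that the $\kappa_\pm$ are supported near the parameters of one of them, $\gamma$. The integral is then $c_h(G(t_0)-G(t))+\CO(h^\infty)$ for large $t$, and $G(t)=\CO(h^\infty)$ by Lemma \ref{esc}. By Lemma \ref{G}, $c_hG(t_0)$ is the part of \eqref{stat} localized near $\gamma$. This is the quantity computed by stationary phase in \cite[Section 4]{RT}.
\end{proof}

\section{Computation of the propagator at the critical point}\label{s4}

\subsection{The phase}

Keep $\varphi$ unchanged on a ball $B(0,r)$, and cut off its non-quadratic part inside $B(0,2r)$. Put $U=\frac12|\nabla\varphi|^2$, so that $U=E_0-V$ on $B(0,r)$. If $r$ is small, then on all of $\R^n$
\[
\varphi''\geq\beta,\qquad U''\geq\beta^2,\qquad\text{where }\beta=\lambda_1/2 .
\]
The functional $\mathcal I(X)=\int_0^t(\frac12|\dot X|^2+U(X))\,ds$ is uniformly convex. So the problem
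\[
\ddot X=\nabla U(X),\qquad X(0)=y,\quad X(t)=x,
\]
has a unique solution, which is smooth in $(t,x,y)$ and has no conjugate points. Its action $W(t,x,y)=\mathcal I(X)$ is symmetric in $(x,y)$, and
\begin{equation}\label{HJ}
\nabla_xW=\dot X(t),\qquad\nabla_yW=-\dot X(0),\qquad\partial_tW+\tfrac12|\nabla_xW|^2=U(x).
\end{equation}
We shall use a maximum principle. If $\ddot u=A(s)u+f$ on $[0,t]$, with $A$ symmetric and $A\geq\beta^2$, then looking at an interior maximum of $|u|^2$ gives
\begin{equation}\label{MP}
\sup|u|\leq\max\big(|u(0)|,\,|u(t)|,\,\beta^{-2}\sup|f|\big).
\end{equation}
In particular $|X(s)|\leq\max(|x|,|y|)$. We denote $\CL=\nabla\varphi(x)\cdot\nabla_x$.

\begin{lemma}\label{W}\sl
The function $W$ is expandible, and $W(\infty,x,y)=\varphi(x)+\varphi(y)$.
\end{lemma}

\begin{proof}
Let $(x,y)$ stay in a compact set, and let $t\geq1$. By \eqref{MP} and induction, all the $(x,y)$-derivatives of $X(s)$ are bounded, uniformly in $0\leq s\leq t$. The same holds for $\ddot X$ by the equation, and for $\dot X$ by interpolation. The functions $\zeta_\pm=\dot X\pm\nabla\varphi(X)$ satisfy
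\begin{equation}\label{zeta}
\dot\zeta_\pm=\pm\varphi''(X)\zeta_\pm .
\end{equation}
Since $2\beta|X|\leq|\zeta_+-\zeta_-|$, it follows that
\begin{equation}\label{X}
|X(s)|\lesssim e^{-\beta s}+e^{-\beta(t-s)}.
\end{equation}
It also follows that each $(x,y)$-derivative of $\zeta_-(t)$ is $\CO(t^Ne^{-\beta t})$ for some $N$.

Put $w=W-\varphi(x)-\varphi(y)$. Then $\nabla_xw=\zeta_-(t)$, and \eqref{HJ} reads
\begin{equation}\label{w}
(\partial_t+\CL)w=-\tfrac12|\nabla_xw|^2 .
\end{equation}
This equation controls the time derivatives, so $\nabla_xw=\tO(e^{-\beta t})$. By symmetry the same is true of $\nabla_yw$. Since $w(t,0,0)=0$, we get $w=\tO(e^{-\beta t})$. Now if $w\in\CE_M$ with $M\geq\beta$, the right hand side of \eqref{w} is in $\CE_{M+\beta}$. Lemma \ref{A1} then gives $w\in\CE_{M+\beta}$, and we conclude by induction.
\end{proof}

\subsection{The symbol}

There are no conjugate points. Hence, for $t$ in a compact subset of $]0,+\infty[$, the propagator of $-\frac{h^2}2\Delta-U$ is microlocally given by the Van Vleck kernel
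\begin{equation}\label{K}
\CK(t,x,y)=e^{-in\pi/4}(2\pi h)^{-n/2}e^{iW(t,x,y)/h}e^{-\Sigma_0t}\,b(t,x,y,h),\qquad b\sim\sum_{j\geq0}b_jh^j .
\end{equation}
Here $b_0=e^{\Sigma_0t}|\det W''_{xy}|^{1/2}$. With $q=\frac12\Delta\varphi-\Sigma_0$ and $b_{-1}=0$, the transport equations are
\begin{equation}\label{tr}
(\partial_t+\CL+q)b_j=-\nabla_xw\cdot\nabla_xb_j-\tfrac12(\Delta_xw)b_j+\tfrac i2\Delta_xb_{j-1}.
\end{equation}
Since $q(0)=0$, the function $B(x)=\exp\big(-\int_0^\infty q(\exp(-s\CL)x)\,ds\big)$ is smooth. It is the only smooth solution of $(\CL+q)B=0$ with $B(0)=1$.

\begin{lemma}\label{b}\sl
All the $b_j$ are expandible, and $b_0(\infty,x,y)=B(x)B(y)\prod_j(2\lambda_j)^{1/2}$.
\end{lemma}

\begin{proof}
Integrate \eqref{tr} along its characteristic $X(s)$, $1\leq s\leq t$. On this curve, the integral of $|q+\frac12\Delta_xw|$ is bounded uniformly in $t$, by \eqref{X} and the decay of $w$. The $(x,y)$-derivatives of this coefficient and of $X$ are bounded. So $b_0$ is bounded and, by induction on $j$, all the derivatives of $b_j$ grow at most polynomially. Thus $b_j\in\CE_0$.

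If $b_{j-1}$ is expandible and $b_j\in\CE_M$, the right hand side of \eqref{tr} is in $\CE_{M+\beta}$. Lemma \ref{A1}, applied to $b_j/B$, gives $b_j\in\CE_{M+\beta}$. Hence every $b_j$ is expandible.

Being bounded, $b_0$ has a limit. This limit is annihilated by $\CL+q$ and is symmetric in $(x,y)$, so it is a multiple of $B(x)B(y)$. Finally, linearizing at $X=0$ gives $|\det W''_{xy}(t,0,0)|=\prod_j\lambda_j/\sinh(\lambda_jt)$.
\end{proof}

By Borel's procedure we choose an expandible symbol $b\sim\sum b_jh^j$. Then \eqref{K} defines an operator $\CK(t)$ for all $t\geq1$.

\subsection{Comparison with the resolvent}

\begin{proposition}\label{res}\sl
There is a neighborhood $\CU$ of $(0,0)$ with the following properties. An arc of trajectory with both ends in $\CU$ stays over $B(0,r)$. If $f,g$ are supported in $B(0,r/2)$ and microlocalized in $\CU$, then, uniformly for $E\in I$ and locally uniformly for $t\geq1$,
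\begin{align}
\<e^{-it(P-E_0)/h}f,g\>&=\<\CK(t)f,g\>+\CO(h^\infty),\label{r1}\\
\frac hi\<\CR e^{-it(P-E)/h}f,g\>&=\int_t^{+\infty}e^{is(E-E_0)/h}\<\CK(s)f,g\>\,ds+\CO(h^\infty).\label{r2}
\end{align}
\end{proposition}

\begin{proof}
Let $\psi\in C_0^\infty(B(0,r))$ equal $1$ on $B(0,r/2)$. By (A3), the points $(x,\nabla\varphi(x))$ with $x\in\supp\nabla\psi$ escape in the future. Hence they have a compact neighborhood $Q$ whose points escape, and whose forward flow avoids a neighborhood $\CU$ of $(0,0)$. By \eqref{zeta}, $|\xi-\nabla\varphi(x)|$ decreases along the flow of $\xi^2/2-U$. So, after shrinking $\CU$, a trajectory of this flow issued from $\CU$ can lie over $\supp\nabla\psi$ only at points of $Q$. This proves the first property. We also require that such trajectories stay over $B(0,r/4)$ up to time $1$.

Put $u(t)=\psi\CK(t)f$. Then $u(1)=e^{-i(P-E_0)/h}f+\CO(h^\infty)$ and, by \eqref{HJ} and \eqref{tr},
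\begin{equation}\label{Du}
(hD_t+P-E_0)u(t)=[P,\psi]\CK(t)f+\CO(h^\infty e^{-\Sigma_0t/2}).
\end{equation}
We claim that $e^{\Sigma_0t/2}[P,\psi]\CK(t)f$ is microlocalized in $Q$, uniformly for $t\geq1$. For bounded $t$, this follows from the choice of $\CU$. For large $t$ and for each $y$, the function $e^{\Sigma_0t/2}[P,\psi]\CK(t,\cdot,y)$ is a WKB state. Its phase and its amplitude (up to a power of $h$) are bounded in $C^\infty$, and $\nabla_xW$ is as close as we wish to $\nabla\varphi$. Integration by parts then proves the claim.

Duhamel's formula now gives \eqref{r1}. Next, set $u_E=\frac ih\int_1^\infty e^{it(E-E_0)/h}u(t)\,dt\in C_0^\infty$. By \eqref{Du}, $(P-E)u_E=e^{-i(P-E)/h}f+f'$, with $f'$ microlocalized in $Q$. We have $\CR(P-E)u_E=u_E$, and $\<\CR f',g\>=\CO(h^\infty)$ by Lemma \ref{esc}. This is \eqref{r2} for $t=1$. By \eqref{r1}, the $t$-derivatives of the two sides of \eqref{r2} agree modulo $\CO(h^\infty)$, and the general case follows.
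\end{proof}

\section{Computations along the trapped trajectories}\label{s5}

\subsection{Proof of Theorem \ref{t1}}\label{s51}

Let $Z^-$ be the compact set of those $z$ for which $\gamma_-(\cdot,z,\omega_0,E_0)\subset\Lambda_-$. Let $z\in Z^-$. Focal points are isolated, so we can choose $s^-$ such that $(y_0,\xi_0)=\gamma_-(s^-,z,\omega_0,E_0)$ is not focal, and such that the trajectory stays in $\CU$ from then on. Near $(y_0,E_0)$, set
\[
F_-(y,E_-)=\psi_-(y,E_-)+\varphi(y)-s^-(E_--E_0).
\]
For $\omega=\omega_0$, the point $(y_0,E_0)$ is critical by \eqref{psi}. Let $H=\psi_-''+\varphi''$ be the Hessian in $y$ at this point. Its kernel is the projection of $T\Lambda^-_{\omega_0}\cap T\Lambda_-$. In particular $H\xi_0=0$, whereas $\xi_0\cdot\nabla\partial_E\psi_-=1$. So a linear change of variables of determinant $\pm1$ transforms the full Hessian of $F_-$ into
\begin{equation}\label{hess}
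\begin{pmatrix}0&|\xi_0|^{-1}\\|\xi_0|^{-1}&0\end{pmatrix}\oplus H|_{\xi_0^\perp}.
\end{equation}
Its corank is the excess of the trajectory. We split $(y,E_-)$ linearly as $(\sigma_-,\tau_-)$, where $\dim\tau_-$ is the excess and $\partial^2_{\sigma_-}F_-$ is invertible. We then fix a neighborhood $\mathcal V$ of $(y_0,E_0)$, small enough for the stationary phase method in $\sigma_-$.

In the same way, at a point $(x_0,\nabla\varphi(x_0))=\gamma_+(-s^+,z',\theta_0,E_0)$ of an outgoing trapped trajectory, we use
\[
F_+(x,E_+)=\varphi(x)-\psi_+(x,E_+)-s^+(E_+-E_0).
\]

By compactness, we can take in \eqref{stat2} a finite sum $\kappa_-=\sum_{k\geq0}\kappa^-_k$, $\kappa_k^-=\widetilde\kappa_k(z)\vartheta(E)$, as follows. The function $\widetilde\kappa_0$ vanishes near $Z^-$. For $k\geq1$, $\widetilde\kappa_k$ is supported very close to a point $z_k^-\in Z^-$. Choose $\supp\vartheta$ and $\Omega$ so small that the trajectories with parameters in $\supp\kappa_0^-$ escape, and that those with parameters in $\supp\kappa^-_k$ satisfy $\gamma_-(s_k^-)\in\CU$ and $(x_-(s^-_k),E)\in\mathcal V_k$. We do the same for $\kappa_+$. Finally we choose $\delta$ so that $\vartheta=1$ near $[E_0-\delta,E_0+\delta]$.

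By \eqref{stat2}, Lemma \ref{G} and $G'=-C$,
\[
\CA=c_h\int_{-T}^{T+1}(1-\chi_T)C\,dt+c_h\int\chi_T'G\,dt+\CO(h^\infty).
\]
The first term is \eqref{reg}. In the second we write $G=\sum G_{k,\ell}$, according to the decomposition of $\kappa_\pm$. For large $T$, the terms with $k=0$ or $\ell=0$ are $\CO(h^\infty)$ by Lemma \ref{esc}. To the others we apply \eqref{r2}, with
\[
f=e^{-is^-(P-E_0)/h}u_-^{\kappa^-_k},\qquad g=e^{is^+(P-E_0)/h}u_+^{\kappa^+_\ell}.
\]
Modulo $\CO(h^\infty)$, these functions are given by \eqref{pack} with amplitudes cut off to the neighborhoods $\mathcal V$. With $t'=t-s^--s^+$, we obtain
\begin{equation}\label{Gkl}
c_h\int\chi'_TG_{k,\ell}\,dt=c_h\int\chi_T(t)e^{it(E-E_0)/h}\<\CK(t')f,g\>\,dt+\CO(h^\infty).
\end{equation}
The scalar product is an integral in the $2n+2$ variables $(y,E_-,x,E_+)$, with phase
\begin{equation}\label{Psi}
\Psi=F_-(y,E_-)+F_+(x,E_+)+w(t',x,y).
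\end{equation}
Its amplitude is $(2\pi h)^{-1-n/2}e^{-\Sigma_0t}$ times an expandible symbol. By Lemma \ref{W}, $\Psi$ is expandible and tends to $F_-+F_+$. We apply Lemma \ref{A2} in the $2n+2-d$ variables $(\sigma_-,\sigma_+)$, with parameters $\tau=(\tau_-,\tau_+)$ and $(\omega,\theta)$. The resulting power of $2\pi h$ is $-\frac{n+1}2-1-\frac n2+n+1-\frac d2=-\frac{1+d}2$. The remainders are integrable in $t$, because $\Sigma_0>0$. This gives \eqref{sing}. \qed

\subsection{The transversal case}\label{s52}

We begin the proof of Theorem \ref{t2}. Under (A5), the points of $Z^-$ are isolated, and we can take one function $\kappa_k^-$ for each of them, equal to $1$ near $(z_k^-,E_0)$. The same holds on the outgoing side. Then $d=0$, and $\Phi(t)$ is the value of $\Psi$ at its unique critical point.

By \eqref{psi} and \eqref{HJ}, criticality means that the arc $X$ starts on $\exp(s^-H_p)\Gamma^-_\omega$ and ends on $\exp(-s^+H_p)\Gamma^+_\theta$. This arc stays in $B(0,r)$, so it is part of an $(\omega,\theta)$-trajectory $\gamma^t_{k,\ell}$ with delay $t$. Conversely, the delay is bounded on $\supp\kappa_0^\pm$. So a trajectory with large delay and $|E-E_0|\leq\delta$ has its parameters in some $\supp\kappa_k^-$ and $\supp\kappa_\ell^+$, with $k,\ell\geq1$. It stays over $B(0,r)$ between the times $s^-$ and $t-s^+$ by Proposition \ref{res}, and thus gives a critical point of $\Psi$.

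We have $\Phi'=\partial_tW=E_0-E_{k,\ell}(t)$. Also $F_\pm=S^\pm$ at the critical points, by \eqref{psi}. This proves \eqref{phase}. Using $W=\int|\dot X|^2ds-t'(E_{k,\ell}(t)-E_0)$ and \eqref{psi}, we also get
\begin{equation}\label{act}
\Phi(t)+t(E_{k,\ell}(t)-E_0)=S(\gamma^t_{k,\ell}).
\end{equation}
The critical point is non-degenerate, so $\exp(tH_p)\Gamma^-_\omega$ meets $\Gamma^+_\theta$ transversally. Hence the solutions $(\delta t,\delta z,\delta E)$ of the linearization of $\gamma_-(t,z,\omega,E)\in\Gamma_\theta^+$ form a line, on which $\delta E=E'_{k,\ell}(t)\delta t$. The angular density vanishes exactly when a non-zero solution has $\delta E=0$. Therefore
\begin{equation}\label{regul}
\gamma^t_{k,\ell}\text{ is regular}\iff E'_{k,\ell}(t)\neq0 .
\end{equation}

We turn to the amplitude. By \cite[Proposition C.1]{ABR1}, which does not use (A6), $\gamma^-$ has no focal points for large $s$. Moreover $\psi''_-(x^-(s))$ converges exponentially fast to the matrix equal to $-\lambda^-$ on $\R g^-$ and to $\bl$ on $(g^-)^\perp$. Since $\partial_s\ln D_-(s)=\Delta\psi_-$, the limit $D^-$ exists and is positive. Taking $s^-$ large, we also have $H|_{\xi_0^\perp}>0$, so \eqref{hess} has signature $n-1$. The same holds for $F_+$.

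By \eqref{amp} and \eqref{K}, the principal part of $a_{k,\ell}$ is then a positive function times
\[
e^{-i(n-1)\pi/4}\,e^{-in\pi/4}\,e^{i(n-1)\pi/2}\,e^{-i(\nu^-+\nu^+)\pi/2}=e^{-i\pi/4}e^{-i(\nu^-+\nu^+)\pi/2}.
\]
By Lemma \ref{b} and \eqref{hess}, its modulus tends to $(2E_0)^{\frac{n-1}4}J_-J_+\prod_j(2\lambda_j)^{1/2}$, where
\[
J_-=B(x^-(s))\,e^{\Sigma_0s}\,\mathcal D(s)^{-1/2},\qquad\mathcal D(s)=D_-(s)\,|\xi^-(s)|^{-2}\det H|_{\xi^-(s)^\perp},
\]
at $s=s^-$, and similarly for $J_+$.

We claim that $J_-$ does not depend on $s$. Put $\zeta_+=\xi_-+\nabla\varphi(x_-)$. Along $\gamma^-$ we have $\zeta_+=0$ and $\partial_z\zeta_+=H\partial_zx_-$. We also have $\xi^-\cdot\partial_E\zeta_+=1$, because $2(E-E_0)=\zeta_+\cdot(\xi_--\nabla\varphi)$. Hence
\begin{equation}\label{jac}
\mathcal D(s)=\Big|\det\frac{\partial\zeta_+}{\partial(E,z)}\Big| .
\end{equation}
By \eqref{zeta}, $\partial_s\ln\mathcal D=\Delta\varphi$, while $\partial_s\ln B(x^-(s))=q=\frac12\Delta\varphi-\Sigma_0$. This proves the claim. Letting $s\to+\infty$, we find
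\[
J_-=\lambda^-|g^-|\,(2\lambda^-)^{1/2}\Big(D^-\prod_j2\lambda_j\Big)^{-1/2}.
\]
The same formula holds for $J_+$, and \eqref{ainf} follows.

\subsection{The first terms of the phase}

It remains to prove \eqref{first}. We write $\equiv$ for equality modulo $\CO(t^Ne^{-2\lambda_*t})$, for some $N$. As $\Phi$ is expandible, it is enough to prove \eqref{first} in this sense. For $0\leq s\leq t'$ put
\[
u(s)=x^-(s^-+s),\qquad v(s)=x^+(s-t'-s^+),\qquad Y=u+v .
\]
Then $\ddot Y-\nabla U(Y)=\CO(|u||v|)=\CO(e^{-\lambda_*t})$. By \eqref{MP}, the solution $X$ with the same endpoints as $Y$ satisfies $X-Y=\CO(e^{-\lambda_*t})$ in $C^2$. So $\mathcal I(X)\equiv\mathcal I(Y)$. Moreover the gradient of $\Psi$ at $(Y(0),E_0,Y(t'),E_0)$ is $\CO(e^{-\lambda_*t})$, and therefore
\[
\Phi(t)\equiv\psi_-(Y(0),E_0)+\mathcal I(Y)-\psi_+(Y(t'),E_0).
\]
The function $U(u+v)-U(u)-U(v)-\nabla U(u)\cdot v-\nabla U(v)\cdot u+\bl^2u\cdot v$ vanishes to second order on $u=0$ and on $v=0$. So it is $\CO(|u|^2|v|^2)$. Expanding $\psi_\pm$ to first order, we get
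\begin{align*}
\Phi-S^--S^+&\equiv(\dot u\cdot v)(0)-(u\cdot\dot v)(t')+\int_0^{t'}\big(\dot u\cdot\dot v+\ddot u\cdot v+u\cdot\ddot v-\bl^2u\cdot v\big)ds\\
&=(\dot u\cdot v-u\cdot\dot v)(t')+\int_0^{t'}u\cdot(\ddot v-\bl^2v)\,ds .
\end{align*}
Let $u_0$ and $v_0$ have components $\bg_j^-e^{-\lambda_j(s^-+s)}$ and $\bg_j^+e^{\lambda_j(s-t'-s^+)}$ when $\lambda_j<2\lambda_*$, and $0$ otherwise. Then $u-u_0$ and its derivative are $\CO(\<s\>e^{-2\lambda_*s})$, and symmetrically for $v-v_0$. As $\ddot v-\bl^2v=\CO(|v|^2)$, we can replace $u$ by $u_0$ above. Since $\ddot u_0=\bl^2u_0$, an integration by parts leaves
\[
(\dot u_0\cdot v-u_0\cdot\dot v)(0)\equiv-2\bl u_0(0)\cdot v_0(0)=-2\sum_{\lambda_j<2\lambda_*}\lambda_j\bg_j^-\bg_j^+e^{-\lambda_jt}.
\]
This ends the proof of Theorem \ref{t2}. \qed

\section{Integration with respect to the delay}\label{s6}

We prove Theorem \ref{t3}. Put $\varepsilon=E-E_0$ and $\phi=\Phi-S^--S^+$. We have to study
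\[
\mathcal J=\sqrt{2\pi h}\,e^{-i(S^-+S^+)/h}\CA^{\rm sing}_{k,\ell}=\int e^{i(\phi(t)+t\varepsilon)/h}e^{-\Sigma_0t}a(t,h)\chi_T(t)\,dt .
\]
Here $a=a_0(t)+h\tO(1)$, and $a_0$ has bounded derivatives.

Suppose first that $\mu<\infty$. Then $\phi^{(j)}=c(-\mu)^jt^me^{-\mu t}(1+\CO(1/t))$ for every $j$. We take $T$ so large that
\begin{equation}\label{mono}
\phi'\neq0\quad\text{and}\quad-2\mu\leq\phi''/\phi'\leq-\mu/2\qquad\text{on }[T,+\infty[ .
\end{equation}
All the derivatives of $\phi$ are $\CO(|\phi'|)$. So, if $|\phi'+\varepsilon|\gtrsim|\phi'|+|\varepsilon|$ on the support of a piece $f$ of the amplitude, $N$ integrations by parts give
\begin{equation}\label{NS}
\Big|\int e^{i(\phi+t\varepsilon)/h}f\,dt\Big|\lesssim\int\Big(\frac h{|\phi'|+|\varepsilon|}\Big)^N\sum_{j\leq N}|f^{(j)}|\,dt .
\end{equation}

\subsection{Proof of (i)}

Let $\eta=1/t_h$ if $m\geq1$, and $\eta=h^{\epsilon_0}$ with $\epsilon_0>0$ small if $m=0$. Put $A=|\ln\eta|/4\mu$, $\varsigma=\sgn c$ and $t=t_h+s$. For $s\leq0$ we have $|\phi'|\gtrsim he^{-\mu s/2}$. So \eqref{NS} allows us to insert the cut-off $\chi(s+A)$:
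\[
e^{\Sigma(E)t_h}\mathcal J=\int e^{i\varsigma e^{-\mu s}}e^{iR(s)}e^{-\Sigma(E)s}a(t_h+s,h)\chi(s+A)\,ds+\CO(\eta^\infty),
\]
where $R(s)=\phi(t_h+s)/h-\varsigma e^{-\mu s}$. On the support of the integrand, $e^{-\mu s}\leq\eta^{-1/4}$ and $t\geq t_h/2$. Write $\phi\sim\sum\phi_j(t)e^{-\mu_jt}$.

If $m\geq1$, then for some $\epsilon>0$ and some polynomials $q_j$,
\[
R=e^{-\mu s}\sum_{j=1}^mq_j(s)t_h^{-j}+\CO(h^\epsilon),\qquad a=a_\infty+\CO(h^\epsilon e^{\Sigma_0|s|/2}).
\]
If $m=0$, then $e^{-\mu t_h}=h/|c|$, and
\[
R\sim|c|^{-1}\sum_{\mu_j>\mu}\phi_j(t_h+s)\,e^{-(\mu_j-\mu)t_h}e^{-\mu_js}.
\]
In this case we also expand $a$ in $h$ and in $t$. Truncating these expansions far enough produces errors of arbitrarily high order in $h$, since $t\geq t_h/2$.

In both cases $R=\CO(\eta^{1/2})$, and we can replace $e^{iR}$ by a Taylor polynomial. Up to an arbitrarily high power of $\eta$, we are left with a finite combination of $\zeta$-derivatives of the integral
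\[
\int e^{i\varsigma e^{-\mu s}}e^{-\zeta s}\chi(s+A)\,ds=\frac1\mu\Gamma\Big(\frac\zeta\mu\Big)e^{i\varsigma\pi\zeta/2\mu}+\CO(\eta^\infty),
\]
at points $\zeta=\Sigma(E)+\mu_j$. This identity is Euler's integral in the variable $e^{-\mu s}$ (see \cite[Lemma D.1]{ABR1}). It is locally uniform in $\re\zeta>0$, so it can be differentiated. The coefficients of the combination are powers of $1/t_h$ if $m\geq1$. If $m=0$, they are of the form $h^{\widehat\mu_j/\mu}$ times polynomials in $\ln h$. The leading one is $a_\infty$, and it multiplies the integral at $\zeta=\Sigma(E)$. This proves \eqref{asy}. The last formula of (i) follows from $t_h\sim|\ln h|/\mu$.

\subsection{Proof of (ii)}

Take $\delta<|\phi'(T+2)|$, and let $t_*>T+2$ solve $|\phi'(t_*)|=|\varepsilon|$. Then $|\varepsilon|^{-1/2}e^{-\Sigma_0t_*}\asymp\mathcal N$, and $he^{\epsilon t_*}\lesssim h/|\varepsilon|$ for small $\epsilon$. By \eqref{mono}, the estimate \eqref{NS} applies everywhere if $c\varepsilon<0$, and for $|t-t_*|\geq1/2$ if $c\varepsilon>0$. Since $|\phi'(t)|\geq|\varepsilon|e^{\mu(t_*-t)/2}$ for $t\leq t_*$, these regions contribute $\CO(e^{-\Sigma_0t_*}(h/|\varepsilon|)^N)$ to $\mathcal J$, for all $N$. This settles the case $c\varepsilon<0$.

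If $c\varepsilon>0$, then $t_*$ is the only solution of $E_{k,\ell}(t)=E$, and $\gamma=\gamma^{t_*}_{k,\ell}$ is regular by \eqref{regul}. The functions $s\mapsto(\phi(t_*+s)-\phi(t_*)+s\varepsilon)/|\varepsilon|$ are bounded in $C^\infty([-1,1])$, and their second derivatives stay away from $0$. The stationary phase method with large parameter $|\varepsilon|/h$, together with \eqref{act}, gives
\[
\CA^{\rm sing}_{k,\ell}=\frac{e^{i\varsigma\pi/4}a_0(t_*)e^{-\Sigma_0t_*}}{|\phi''(t_*)|^{1/2}}\,e^{iS(\gamma)/h}\big(1+\CO(h/|\varepsilon|)\big).
\]
The fraction is of size $\mathcal N$ and does not depend on $h$. To identify it, fix $E$ and let $h\to0$. By \eqref{r1}, the part of \eqref{Gkl} near $t_*$ is an integral of the type considered in Lemma \ref{RT}. Hence the fraction equals $\widehat\sigma(\gamma)^{-1/2}e^{-i\nu(\gamma)\pi/2}$.

\subsection{Proof of (iii) and (iv)}

The bound $\mathcal J=\CO(1)$ is clear. Let $\mu=\infty$ and $\varepsilon=0$. Denote by $\mathfrak m$ the image under $\phi$ of the finite positive measure $|a_0|e^{-\Sigma_0t}\chi_T\,dt$. As $a_0$ has constant argument, $|\mathcal J|=|\widehat{\mathfrak m}(1/h)|+\CO(h)$. If $\mathcal J=\CO(h^\epsilon)$ with $0<\epsilon<1$, testing against Fej\'er's kernel gives
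\[
\mathfrak m([-\tau,\tau])\lesssim\tau\int_{|y|\leq1/\tau}|\widehat{\mathfrak m}(y)|\,dy\lesssim\tau^\epsilon\qquad\text{as }\tau\to0 .
\]
But $\phi=\CO(e^{-Mt})$ implies $\mathfrak m([-\tau,\tau])\gtrsim\tau^{\Sigma_0/M}$ for every $M$. This contradiction proves (iii).

If all the orders are finite, Theorem \ref{t2} and \eqref{mono} show that the $(\omega,\theta)$-trajectories of energy $E_0$ have delay less than $T$. They form a compact set, which is discrete by (A4), hence finite. By the implicit function theorem and compactness, for small $\delta$ their continuations are the only trajectories with $|E-E_0|\leq\delta$ and delay at most $T+1$. Lemma \ref{RT} gives (iv). \qed

\section{The case of analytic potentials}\label{s7}

We prove Theorem \ref{t4} by continuing $E_{k,\ell}(t)$ to a large complex domain.

The manifolds $\Gamma^-_\omega$ and $\Gamma^+_\theta$ are analytic. Indeed, the equation
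\[
x(s)=\sqrt{2E}\,\omega s+z-\int_{-\infty}^s(s-s')\nabla V(x(s'))\,ds'
\]
can be solved by contraction for $s\ll0$ and slightly complex $(z,E)$, and likewise at $+\infty$. The function $\varphi$ is analytic near $0$, by the stable manifold theorem. So $\zeta_\pm=\xi\pm\nabla\varphi(x)$ are holomorphic coordinates near $(0,0)$. By \eqref{zeta}, the flow reads
\[
\dot\zeta_\pm=\pm(\bl+N(\zeta))\zeta_\pm,\qquad N(0)=0 .
\]
Since \eqref{jac} does not vanish, $\exp(s^-H_p)\Gamma_\omega^-$ is a graph $\zeta_-=f_-(\zeta_+)$ near $\gamma^-(s^-)$. Likewise $\exp(-s^+H_p)\Gamma^+_\theta$ is a graph $\zeta_+=f_+(\zeta_-)$. Given a small $\epsilon>0$, we take $s^\pm$ so large that the $f_\pm$ are holomorphic and bounded by $\epsilon$ near $0$.

Let $\mathcal O_{T_1}=\{\re t>T_1,\ |\im t|<e^{\lambda_1\re t/2}\}$. For $t\in\mathcal O_{T_1}$, let $\mathcal C_t$ be the broken line through $0$, $\frac12\re t$, $\frac12\re t+i\im t$ and $t$. The real part is non-decreasing along it. On $\mathcal C_t$ we consider the system
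\begin{equation}\label{fix}
\begin{aligned}
\zeta_-(s)&=e^{-s\bl}f_-(\zeta_+(0))-\int_0^se^{-(s-s')\bl}N(\zeta(s'))\zeta_-(s')\,ds',\\
\zeta_+(s)&=e^{(s-t)\bl}f_+(\zeta_-(t))-\int_s^te^{(s-s')\bl}N(\zeta(s'))\zeta_+(s')\,ds',
\end{aligned}
\end{equation}
for continuous functions, with the norm
\[
\|\zeta\|=\sup_{s\in\mathcal C_t}\max\big(e^{\lambda_1\re s}|\zeta_-(s)|,\ e^{\lambda_1\re(t-s)}|\zeta_+(s)|\big).
\]
The vertical segment lies where $\zeta$ is smallest, so
\[
\int_{\mathcal C_t}|\zeta|\,|ds|\leq C\big(1+|\im t|e^{-\lambda_1\re t/2}\big)\|\zeta\|\leq2C\|\zeta\|.
\]
Hence, on the ball $\|\zeta\|\leq2\epsilon$, the integral terms of \eqref{fix} have norm $\CO(\epsilon^2)$ and Lipschitz constant $\CO(\epsilon)$. The constants do not depend on $t$ or $s^\pm$. The other terms have norm at most $\epsilon$ and Lipschitz constant $\CO_\epsilon(e^{-\lambda_1T_1})$. For $\epsilon$ small and then $T_1$ large, \eqref{fix} therefore has a unique solution $\zeta^t$ in this ball, and $\|\zeta^t\|<2\epsilon$.

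The map $t\mapsto\zeta^t(0)$ is holomorphic. To see this near $t_1\in\mathcal O_{T_1}$, write \eqref{fix} on the path $(t/t_1)\mathcal C_{t_1}$. The implicit function theorem gives a solution which is holomorphic in $t$. As a solution of the differential equation, it extends to a fixed simply connected neighborhood of $\mathcal C_{t_1}$, where it is close to $\zeta^{t_1}$. Its restriction to $\mathcal C_t$ solves \eqref{fix} and lies in the ball, so it is $\zeta^t$.

Thus $F(t)=p(\zeta^t(0))-E_0$ is holomorphic and bounded on $\mathcal O_{T_1}$. For real $t$ the solution is real. By the uniqueness in Theorem \ref{t2}, $F(t)=E_{k,\ell}(t+s^-+s^+)-E_0$ for large real $t$.

For large $T_2$, the map $y\mapsto T_2+y+\sqrt{1+y}$ sends $\{\re y\geq0\}$ into $\mathcal O_{T_1}$. Indeed, the real part of the image is at least $T_2+(|1+y|/2)^{1/2}$, and its imaginary part is at most $2|1+y|$ in modulus. So $F_1(y)=F(T_2+y+\sqrt{1+y})$ is bounded and holomorphic in the half-plane.

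Suppose that the order is infinite. Then, for every $M$, the function $e^{My}F_1(y)$ is of exponential type and is bounded on the positive and imaginary axes. Apply the Phragm\'en--Lindel\"of principle in the two quadrants, and then in the half-plane. We get $|e^{My}F_1(y)|\leq\sup|F_1|$. Letting $M\to\infty$ gives $F=0$. So, for large $t$, the trajectories $\gamma^t_{k,\ell}$ have energy $E_0$. They are not regular, by \eqref{regul}. \qed

\appendix

\section{Two lemmas on expandible functions}

\begin{lemma}\label{A1}\sl
Let $\CL$ be as in Section \ref{s4}, and let $u(t,x,y)$ be smooth on $[1,+\infty[\,\times\R^{2n}$. If $(\partial_t+\CL)u\in\CE_M$, then $u\in\CE_M$.
\end{lemma}

\begin{proof}
We omit the parameter $y$. Let $Y_s=\exp(-s\CL)$. Since $\varphi''\geq\beta$, Gronwall's lemma and induction show that $Y_s$ and all its derivatives are $\CO(e^{-\beta s})$ on balls centered at $0$. Fix $N$ with $N\beta>M$. If $f$ vanishes to order $N$ at $0$, then $f\circ Y_s=\CO(e^{-N\beta s})$ in $C^\infty$, with constants controlled by seminorms of $f$.

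The Taylor coefficients of $u$ at $x=0$, of order less than $N$, solve a triangular system of equations $(\partial_t+\lambda\cdot\alpha)u_\alpha=f_\alpha$. Each $\lambda\cdot\alpha$ is one of the $\mu_j$, so $f_\alpha\in\CE_M$ implies $u_\alpha\in\CE_M$ by direct integration. After subtracting the Taylor polynomial, we may thus assume that $u$ and $f=(\partial_t+\CL)u$ vanish to order $N$ at $x=0$.

Write $f=\sum_{\mu_j<M}f_je^{-\mu_jt}+f'$. By uniqueness of the expansion, the $f_j$ and $f'$ also vanish to order $N$. The functions
\[
u_j(t,x)=\int_0^\infty e^{\mu_js}f_j(t-s,Y_s(x))\,ds
\]
are smooth, are polynomial in $t$, vanish to order $N$, and solve $(\partial_t+\CL)(u_je^{-\mu_jt})=f_je^{-\mu_jt}$. The difference $u'=u-\sum u_je^{-\mu_jt}$ satisfies
\[
u'(t,x)=u'(1,Y_{t-1}(x))+\int_1^tf'(s,Y_{t-s}(x))\,ds .
\]
So its space derivatives are $\CO(e^{-(M-\epsilon)t})$ for all $\epsilon>0$. The equation gives the same bound for the time derivatives.
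\end{proof}

\begin{lemma}\label{A2}\sl
Let $\Psi(t,\sigma,\tau)$, $\sigma\in\R^N$, be real and expandible, with a limit as $t\to+\infty$. Suppose that $\sigma_0$ is a non-degenerate critical point of $\Psi(\infty,\cdot,\tau_0)$. For $t$ large and $\tau$ near $\tau_0$, the nearby critical point $\sigma(t,\tau)$ and the critical value $\Phi(t,\tau)$ are expandible. If $b$ is an expandible symbol supported near $(\sigma_0,\tau_0)$, then
\[
(2\pi h)^{-N/2}\int e^{i\Psi/h}b\,d\sigma=e^{i\Phi/h}a(t,\tau,h)+\CO(h^\infty e^{\epsilon t})
\]
for all $\epsilon>0$, where $a$ is an expandible symbol with the usual principal part. The neighborhoods depend only on $\Psi(\infty,\cdot,\cdot)$.
\end{lemma}

\begin{proof}
Since $\Psi(t,\cdot,\cdot)$ converges in $C^\infty$, the critical point exists and is unique, and the Hessian is uniformly invertible. All the derivatives of $\sigma(t,\tau)$ are then bounded. Given $M$, write $\Psi=F(e(t),\sigma,\tau)+\tO(e^{-Mt})$. Here $F$ is smooth, and $e(t)$ is a finite vector of monomials $t^ie^{-\mu_jt}$ with $\mu_j>0$. The critical point $\sigma_F(e,\tau)$ of $F$ is smooth near $e=0$, so $\sigma_F(e(t),\tau)$ is expandible by Taylor's formula. At this point $\nabla_\sigma\Psi=\tO(e^{-Mt})$, hence $\sigma-\sigma_F=\tO(e^{-Mt})$. Thus $\sigma$ is expandible.

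Taylor's formula also shows that expandible functions remain so when evaluated at $\sigma(t,\tau)$. The same is true of smooth functions of the Hessian. Hence $\Phi$ and all the coefficients of the stationary phase expansion are expandible. The remainders are bounded by finitely many derivatives of $b$, uniformly in $t$ \cite[Theorem 7.7.5]{Ho}. Borel's procedure provides $a$.
\end{proof}

\section{Radial examples}

We prove Theorem \ref{t5}. Let $V=E_0-w(|x|)^2/2$ be smooth and compactly supported, with $w(r)=\lambda r+\CO(r^3)$. Suppose that $\varrho(r)=rw(r)$ has positive derivative for $r>0$. At energy $E_0$ we have $\partial_s^2|x|^2=2w\varrho'>0$ for $x\neq0$, which gives (A3). The angular momentum $x\wedge\xi$ vanishes on $\Lambda_\pm$, and equals $\sqrt{2E_0}\,z\wedge\omega$ on $\Lambda_\omega^-$. So there is a single pair $(\gamma^-,\gamma^+)$, with $z^\pm=0$, and (A5) holds. So does (A6), because all the $\lambda_j$ equal $\lambda$.

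Let $L=\sqrt{2E_0}\,|z|$ and $M(\varrho)=d\ln r/d\ln\varrho$. At energy $E_0$, the final direction is $\omega\cos\Theta+\frac z{|z|}\sin\Theta$, with the classical deflection angle
\begin{equation}\label{defl}
\Theta(L)=\pi-2\int_{\varrho(r)>L}\frac{L\,dr}{r\sqrt{\varrho(r)^2-L^2}}=\pi-2\int_L^\infty M(\varrho)\frac{L\,d\varrho}{\varrho\sqrt{\varrho^2-L^2}} .
\end{equation}
In the last integral, $M$ is integrated against a measure of mass $\pi/2$. Since $M(0)=1/2$, we have $\Theta(0^+)=\pi/2$. For $\theta\perp\omega$, the $(\omega,\theta)$-trajectories correspond to the solutions $L>0$ of $\cos\Theta(L)=0$. They are regular when $\Theta'(L)\neq0$.

\begin{lemma}\label{B1}\sl
Let $\theta\perp\omega$. If $\Theta(L)-\pi/2\sim CL^j$ as $L\to0$, with $C\neq0$, then $(\mu,m)=((j+1)\lambda,0)$. If $\Theta(L)-\pi/2=\CO(L^\infty)$, then $\mu=\infty$.
\end{lemma}

\begin{proof}
For $\alpha$ near $\pi/2$, let $E(t,\alpha)$ be the energy given by Theorem \ref{t2} for the outgoing direction $\omega\cos\alpha+\theta\sin\alpha$. It is expandible with $\alpha$ as a parameter, and \eqref{first} gives
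\[
E(t,\alpha)-E_0=2\lambda^2|g^-||g^+|\,e^{-\lambda t}\cos\alpha+\tO(e^{-2\lambda t}).
\]
So this function has a unique zero $\alpha(t)\to\pi/2$, and $|E(t,\pi/2)-E_0|\asymp e^{-\lambda t}|\alpha(t)-\pi/2|$. Now $\alpha(t)=\Theta(L)$ for a trajectory of energy $E_0$ and delay $t$. Since $r\,dr/d\varrho=1/2\lambda+\CO(\varrho)$,
\[
t=2\int_{L<\varrho(r)<1}\frac{r\,dr}{\sqrt{\varrho(r)^2-L^2}}+\CO(1)=\frac{|\ln L|}\lambda+\CO(1).
\]
Thus $L\asymp e^{-\lambda t}$, and the lemma follows from \eqref{phase}.
\end{proof}

\subsection*{Proof of (a)}

Let $w_1$ be smooth and concave, equal to $r$ on $[0,1]$, and constant for large $r$. Put $w_R=Rw_1(\cdot/R)$ with $R>4$. For $w_R$ we have $1/2\leq M\leq1$, and $M=1$ at infinity. Hence $0\leq\Theta<\pi/2$ for $L>0$.

We take $w=w_R+u$, with $u\in C_0^\infty(]1,4[)$ small, so that $0<M<3/2$ and $-\pi/2<\Theta<\pi$. Comparing \eqref{defl} with the case $w=r$, we get for $L<1$
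\begin{equation}\label{mom}
\Theta(L)-\frac\pi2=-2\sum_{i\geq0}\binom{2i}i4^{-i}\,\mathsf m_i\,L^{2i+1},\qquad\mathsf m_i=\int_1^\infty\big((rw)^{-2i-1}-r^{-4i-2}\big)\frac{dr}r .
\end{equation}
By scaling, $\mathsf m_i(w_R)\to0$ as $R\to\infty$. Consider the $N+3$ functionals
\begin{equation}\label{func}
\int(w-w_R)\,dr,\qquad\int\Big(\frac1w-\frac1{w_R}\Big)dr,\qquad\mathsf m_i(w)-\mathsf m_i(w_R),\quad0\leq i\leq N .
\end{equation}
As functions of $u$, they do not depend on $R$. Their differentials at $u=0$ are non-zero multiples of the integrals of $u$ against $1$, $r^{-2}$ and $r^{-4i-4}$. These are independent on every interval. So, for $R$ large and for each $j\leq N$, there is a small $u_j\in C_0^\infty(]1,2[)$ such that the first two functionals vanish, $\mathsf m_i=0$ for $i<j$, and $\mathsf m_j\neq0$. By \eqref{mom} and Lemma \ref{B1}, $(\mu,m)=(2j+2,0)$.

Next we arrange (A4), by adding a small $u\in C_0^\infty(]3,4[)$ which preserves \eqref{func}. For all such $u$, the solutions of $\Theta(L)=\pi/2$ lie in a fixed interval $[L_0,4]$ with $L_0>0$. This follows from \eqref{mom}, and from the fact that $u_j$ does not affect $\Theta$ on $[4,+\infty[$. For $L\in[L_0,4]$, the differential of $\Theta(L)$ with respect to $u$ is the integral against $2Lr^2(r^4-L^2)^{-3/2}$. This function is not a combination of the above powers of $r$. By compactness, there is a finite dimensional manifold of admissible $u$ on which $(u,L)\mapsto\Theta(L)$ is a submersion. Sard's theorem gives arbitrarily small $u$ for which $\pi/2$ is a regular value of $\Theta$. This defines $V_j$.

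The vanishing of the first functional in \eqref{func} fixes $S^\pm$. That of the second fixes the time needed to cross $\{1<|x|<4\}$, and therefore $\gamma^\pm(s)$ for large $|s|$. By conservation of angular momentum, the transversal Jacobi fields along $\gamma^-$ have length $\sqrt{2E_0}\,r(s)\int_{-\infty}^sr(s')^{-2}ds'$, where $r=|x^-|$. They do not vanish, and their leading term as $s\to+\infty$ depends only on $E_0$ and $|g^-|$. The same holds for $\gamma^+$. Hence $\nu^\pm=0$, and $D^\pm$ does not depend on $j$. \qed

\subsection*{Proof of (b)}

We prescribe the deflection angle and use Firsov's inversion \cite{Fi}. Choose a smooth, non-increasing, compactly supported $\Theta_*$ on $[0,+\infty[$ such that $\Theta_*-\pi/2$ is flat at $0$, $\Theta_*<\pi/2$ for $L>0$, and $|L\Theta_*'|\leq1/2$. Set
\[
M(\varrho)=1+\frac1\pi\int_0^\infty\Theta_*'\big(\sqrt{\varrho^2+y^2}\big)\,dy=1+\frac1\pi\int_\varrho^\infty\frac{l\,\Theta_*'(l)}{\sqrt{l^2-\varrho^2}}\,dl .
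\]
This function is smooth, $M(0)=1/2$, and $M=1$ for large $\varrho$. Splitting the last integral at $l=2\varrho$, we bound it by $\frac12\ln(2+\sqrt3)+\pi/\sqrt3<\pi$. Hence $M>0$.

Define $r(\varrho)$ by $d\ln r=M\,d\ln\varrho$, with $r=\varrho$ for large $\varrho$. Then $r^2/\varrho$ is smooth and positive up to $\varrho=0$. So $\varrho/r^2$ is a smooth positive function of $r^2$. With $w=\varrho/r$ and $E_0=1/2$, we obtain a potential of the type considered above. Insert $M$ in \eqref{defl}, and use
\[
\int_L^l\frac{d\varrho}{\varrho\sqrt{(\varrho^2-L^2)(l^2-\varrho^2)}}=\frac\pi{2Ll}.
\]
We find $\Theta(L)=-\int_L^\infty\Theta_*'=\Theta_*(L)$.

Since $0\leq\Theta<\pi/2$ for $L>0$, there is no $(\omega,\theta)$-trajectory of energy $E_0$. So (A4) holds, and $\CA^{\rm reg}=\CO(h^\infty)$ at $E=E_0$ by Lemma \ref{RT}. The order is infinite by Lemma \ref{B1}, and Theorem \ref{t3} (iii) ends the proof. \qed

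\end{document}
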